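\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{The Lipschitz constant of a random ReLU network\\ of proportional width is polynomial in the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
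\noindent
We ask how fast the Lipschitz constant of a ReLU network with He-initialized weights and zero biases grows with the depth $L$ when the width $N$ is comparable to the input dimension $d$. The published bounds in this regime are exponential in $L$, and removing the exponential factor has required $N/d$ to grow with $L$. We prove a bound that is polynomial in $L$ for every $d$, provided that $L\leq N^{1/20}$. For the map to the last hidden layer, a power of $L$ is also necessary.
\end{abstract}

\section{Introduction}

This paper concerns the worst-case sensitivity of a deep neural network at initialization. Each ReLU layer tessellates its input space by hyperplanes and is linear on every piece. The Lipschitz constant of the network is therefore the largest norm of a product of random matrices, taken over all activation patterns that some input can produce.

\begin{definition}
Let $W_1\in\R^{N\times d}$ and $W_2,\ldots,W_L\in\R^{N\times N}$ have independent $\mathcal N(0,2/N)$ entries, and let $g\in\R^N$ be an independent standard Gaussian vector. The \emph{feature maps} $h_j$ and the \emph{random ReLU network} $\Phi$ are
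$$h_0(x)=x,\qquad h_j(x)=(W_jh_{j-1}(x))_+,\qquad \Phi(x)=\langle g,h_L(x)\rangle .$$
We write $\Lip$ for the Euclidean Lipschitz constant on all of $\R^d$.
\end{definition}

With this variant of the He initialization, a layer preserves the expected squared length of a fixed tangent vector. A square weight matrix has norm close to $2\sqrt2$, however, so a well-chosen input might gain a constant factor in every layer. The bound of Geuchen, St\"oger, Telaar and Voigtlaender, which also allows biases, leaves room for this.

\begin{theorem}[{\cite[Section 3]{GSTV}}]
There are constants $C,c>0$ such that if $N>d+2$, then with probability at least $(1-2e^{-d})(1-2e^{-cN})_+^L$,
$$\Lip(\Phi)\leq C(3\sqrt2)^L\sqrt{Ld\log(eN/(d+1))}.$$
\end{theorem}

The removal of the exponential factor was left open in \cite{GSTV}. Dirksen, Finke, Geuchen, St\"oger and Voigtlaender achieved it for networks that are much wider than their input.

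\begin{theorem}[{\cite[Section 1.1]{DFGSV}}]\label{thm:wide}
If $N\gtrsim dL^6\log(eL)$, then $\Lip(\Phi)\lesssim\sqrt{d\log(eL)}$ with high probability.
\end{theorem}

They also prove a matching lower bound. Their upper bound rests on tessellation estimates that hold uniformly over all inputs. Such estimates fail at proportional width: for $N=d$, the first layer realizes all $2^N$ activation patterns. We show that the growth in the depth is nevertheless polynomial.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $d$ be arbitrary and $N\geq L^{20}$. With probability at least $1-Ce^{-c\sqrt N}$,
$$\Lip(h_L)\leq CL^C\big(1+\sqrt{d/N}\big)\qquad\text{and}\qquad \Lip(\Phi)\leq CL^C\sqrt{d+N}.$$
If $d=N$, then with the same probability
$$c\sqrt L\leq \Lip(h_L)\leq CL^C.$$
\end{theorem}

When the hypothesis of Theorem~\ref{thm:wide} fails, we have $N\lesssim dL^7$. The two theorems together thus give $\Lip(\Phi)\leq CL^C\sqrt d$ with high probability for every ratio $N/d$, as long as $N\geq L^{20}$. We do not determine the optimal exponent of $L$, we do not know whether a power of $L$ is necessary for the scalar output $\Phi$, and we do not treat nonzero biases.

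\subsection{Related work}

Our starting point is the counterexample of Dirksen and Strachan \cite{DS} to the Gaussian hyperplane tessellation conjecture, which builds on \cite{DMS}. They consider a small, high-dimensional piece of the sphere. Among $m$ Gaussian hyperplanes, the $k$ closest to its center have offsets of Euclidean norm about $k^{3/2}/m$. Whether these hyperplanes can all be crossed is decided by comparing $k^{3/2}/m$ with the Gaussian width $w$ of the piece. Hence a fraction $\delta$ of the signs can be changed once $w^2\sim\delta^3m$, which matches the sufficient condition of \cite{OR}.

A block of $t$ layers should tolerate a fraction $\delta\sim1/t$ of changed signs per layer. This suggests that its critical width is
$$\omega_t:=\sqrt N\,t^{-3/2}.$$
Proposition~\ref{prop:linear} shows that below this width the block is almost linear. The proof is an induction on $t$, whose base case applies the comparison of \cite{DS}, in the converse direction, to all $m=Nt$ neurons of the block at once. Proposition~\ref{prop:decay} shows that the normalized range of the network falls below the width $\omega_t$ after $O(t)$ layers. The network thus splits into $O(\log L)$ blocks, each of which costs a constant factor.

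For the feature map, an earlier bound with exponential dependence on $L$ appears in \cite{NMM}. The bound $\Lip(\Phi)\lesssim\sqrt{d\log N}$ of \cite{BGW} needs $N\gtrsim d^4L$ up to logarithms. The Jacobian at one fixed input is well understood \cite{HN,PSG}. In particular, the order $\sqrt L$ in our lower bound agrees with the free probability computation in \cite{PSG}, and the new content of Theorem~\ref{thm:main} is the upper bound. Counting neurons with small margins to linearize a deep network under polynomially small perturbations also occurs in \cite{ALS}. We borrow three further ideas: the sign symmetry of \cite{HN}, the use of Gordon's comparison theorem for a ReLU layer as in \cite{MBBDN}, and the covering of images by means of volume contraction from the theory of attractors \cite{DO}.

\section{Linearization argument}

We take $d=N$ until the end of the proof. Every depth that occurs is at most $N^{1/20}$, and $N$ exceeds an absolute constant that is fixed last. An event is \emph{negligible} if its probability is at most $Ce^{-c\sqrt N}$. We often apply a result to a later block of layers and to sets that depend on the earlier layers. This is always done conditionally on those layers. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\rad(A)=\sup_{u\in A}|u|$.

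Let $D_j(x)$ be the diagonal $0/1$ matrix, or \emph{mask}, that marks the positive coordinates of $W_jh_{j-1}(x)$. Put
$$J_j(x)=D_j(x)W_j\cdots D_1(x)W_1,\qquad b_j(x)=\sum_{l\leq j}\Big(\frac{2\tr D_l(x)}{N}-1\Big).$$
Both are unchanged if $x$ is multiplied by a positive number. A Lipschitz function $f$ on an interval satisfies $(f_+)'=1_{\{f>0\}}f'$ almost everywhere, so for all $x,y$,
\begin{equation}\label{eq:ftc}
h_j(y)-h_j(x)=\int_0^1J_j(x+\tau(y-x))(y-x)\,d\tau .
\end{equation}
It therefore suffices to bound $\sup_x\|J_L(x)\|$.

For a bounded set $A$, a standard Gaussian vector $g$ and $q\geq1$, let
$$w(A)=\E\sup_{u\in A}\langle g,u\rangle,\qquad w_q(A)=\Big(\E\sup_{u\in A}|\langle g,u\rangle|^q\Big)^{1/q},$$
with value $0$ for the empty set. The functional $w_q$ is subadditive under Minkowski sums and is unchanged by taking closed convex hulls. By Gaussian concentration, $w_q(A)\sim w_1(A)+\sqrt q\rad(A)$. Moreover,
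\begin{equation}\label{eq:wq}
w_q(A)\leq w_p(A)\lesssim\sqrt{p/q}\,w_q(A)\quad(p\geq q),\qquad w_q\Big(\bigcup_{i\leq n}A_i\Big)\leq n^{1/q}\max_iw_q(A_i).
\end{equation}
By Sudakov's inequality \cite{V}, $A$ can be split into at most $e^q$ pieces $A'$ of diameter $O(w(A)/\sqrt q)$. These pieces satisfy
\begin{equation}\label{eq:sudakov}
w_q(A'-z)\lesssim w(A)\qquad\text{for all }z\in A'.
\end{equation}

Our first lemma passes from single vectors to sets.

\begin{lemma}\label{lem:transfer}
Let $V\subset\R^N$ be a subspace of dimension at most $2$. Let $M$ be a random matrix such that $MO$ has the law of $M$ for every orthogonal $O$ fixing $V$ pointwise. If $(\E|Mu|^q)^{1/q}\leq\varepsilon$ for all unit vectors $u$, then $\|w_q(MU)\|_{L^q}\leq C\varepsilon w_q(U)$ for every bounded $U$. Consequently, for $a>0$,
$$\Prob\big(w_q(MU)>Ce^a\varepsilon w_q(U)\big)\leq e^{-aq}.$$
\end{lemma}

\begin{proof}
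Let $\zeta=M^Tg$ with $g$ independent of $M$. We must bound the $L^q$ norm of $\sup_{u\in U}|\langle\zeta,u\rangle|$. The component of $\zeta$ in $V$ contributes at most $C\varepsilon\sqrt q\rad(U)$. Let $P$ be the projection onto $V^\perp$ and let $g'$ be standard Gaussian in $\R^N$. Both $P\zeta$ and $Pg'$ have a uniform direction that is independent of their length. Hence there is a number $\kappa$ such that $\|\phi(P\zeta)\|_{L^q}=\kappa\|\phi(Pg')\|_{L^q}$ for every seminorm $\phi$. Taking $\phi=|\langle\cdot,u\rangle|$ with $u\in V^\perp$ gives $\kappa\leq\varepsilon$. Now take $\phi=\sup_{u\in U}|\langle\cdot,u\rangle|$ and remove $P$ by Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:single}
Fix $x\neq0$, $y$, a unit vector $u$ and a bounded set $U$. Let $t\geq C$, $q=N/t$ and $K\geq1$. With probability at least $1-e^{-20q}$,
\begin{enumerate}
\item[(i)] $|h_j(x)-h_j(y)|\leq e^{C\sqrt K}|x-y|$ and $w_q(J_j(x)U)\leq e^{C\sqrt K}w_q(U)$ for all $j\leq Kt$;
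\item[(ii)] $|h_j(x)|\geq c|x|$ and $b_j(x)\leq C$ for all $j\leq t$.
\end{enumerate}
Outside a negligible event,
\begin{enumerate}
\item[(iii)] $|h_j(x)|/|x|$ and $|J_j(x)u|$ lie in $[1/2,2]$ and $b_j(x)\leq1$ for all $j\leq N^{1/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios of consecutive values of $|h_j(x)|^2$, of $|J_j(x)u|^2$ and of $|h_j(x)-h_j(y)|^2$ are averages in the sense of Appendix~\ref{app}, where we read $0/0$ as $1$. The first two have conditional mean $1$ by symmetry. The third has conditional mean at most $1$ by \eqref{eq:kernel}. Also $2\tr D_j(x)/N$ is an average with conditional mean at most $1$. The bounds on distances and on $b_j$ follow from \eqref{eq:max} and $\log X\leq X-1$.

By \eqref{eq:max} with $T=1$, each norm ratio $X$ satisfies $|X-1|\leq C/\sqrt t$ with probability $1-2e^{-30q}$. In that case $\log X\geq X-1-C/t$, and summing gives (ii). The same inequality with $T=1$ and $t=\sqrt N$ gives (iii).

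Finally, let $p=q/\sqrt K$. By \eqref{eq:mom}, $(\E|J_j(x)u|^p)^{1/p}\leq e^{C\sqrt K}$. Apply Lemma~\ref{lem:transfer} with exponent $p$ and $a=30\sqrt K$, and return to the exponent $q$ by \eqref{eq:wq}.
\end{proof}

The Jacobian of $T$ layers has only about $N/T$ significant singular values. The next lemma says that this holds with very high probability, provided that the masks are not too large.

\begin{lemma}\label{lem:cover}
Fix $x\neq0$, a bounded set $U$ and $B\geq0$. Let $T\geq C$ and $1\leq s,\xi\leq T$, and put $p=N/s$. Outside an event of probability $e^{-15p}$, the inequality $b_T(x)\leq B$ implies the following. The set $J_T(x)U$ is covered by $\exp(C_B\xi^2N/T)$ translates of a set $U'$ with
$$w_p(U')\leq C_B\sqrt{T/s}\,e^{-\xi/3}w_p(U),$$
and the singular values $\sigma_1\geq\sigma_2\geq\cdots$ of $J_T(x)$ satisfy
\begin{equation}\label{eq:tail}
\sum_{k>k_0}\sigma_k^2\leq C_BNe^{-\xi},\qquad k_0:=\lceil\xi N/T\rceil .
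\end{equation}
Here $C_B$ depends only on $B$.
\end{lemma}

\begin{proof}
Write $J=J_T(x)$. The conclusions depend only on $J^TJ$, and they are trivial if a mask vanishes. Fix nonzero masks and consider the linear network that they define. Replace $W_j$ by $E_jW_jE_{j-1}$, where $E_0=I$ and the other $E_j$ are diagonal sign matrices. This preserves $J^TJ$ and the law of the weights, and it multiplies the $j$-th preactivation of $x$ by $E_j$. Almost surely, exactly one of the $2^{NT}$ choices makes the fixed masks those of $x$. We may therefore assume that the masks are independent of the weights, and we condition on them. Let $m_j$ be their ranks.

If $J_I$ consists of $k$ columns of $J$, then $\det(J_I^TJ_I)$ is either zero or distributed as a product of independent variables $\frac2N\chi^2_{m_j-i}$, where $1\leq j\leq T$ and $0\leq i<k$. By \eqref{eq:mom}, its $L^r$ norm for $r=N/T$ is at most $\exp((B+C)k-k^2T/N)$. Since $(\sigma_1\cdots\sigma_k)^2\leq\sum_{|I|=k}\det(J_I^TJ_I)$, Markov's inequality shows that with probability at least $1-Ne^{-20p}$,
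\begin{equation}\label{eq:vol}
(\sigma_1\cdots\sigma_k)^2\leq e^{20T/s}(C_BN/k)^ke^{-k^2T/N}\qquad\text{for all }k.
\end{equation}
As $T/s\leq N/T\leq k_0$, we get $\sigma_k^2\leq C_B(N/k)e^{-kT/N}$ for $k\geq k_0$. This gives \eqref{eq:tail} and $\sigma_{k_0}^2\leq C_BTe^{-\xi}$.

By rotation invariance we may replace $J$ by $\Sigma O$, where $\Sigma=\mathrm{diag}(\sigma_k)$ and $O$ is an independent Haar orthogonal matrix. Condition on $\Sigma$, and let $P$ project onto the first $k_0$ coordinates. For a fixed matrix $M$ and a unit vector $u$, concentration on the sphere gives $(\E|MOu|^p)^{1/p}\lesssim(\|M\|_F+\sqrt p\|M\|)/\sqrt N$. Since $k_0\leq2\xi p$, Lemma~\ref{lem:transfer} yields, with probability at least $1-2e^{-20p}$,
$$w_p(\Sigma(I-P)OU)\leq C_B\sqrt{T/s}\,e^{-\xi/2}w_p(U),\qquad \rad(POU)\leq r_0:=C\sqrt{\xi/N}\,w_p(U).$$
Thus $\Sigma POU$ lies in a $k_0$-dimensional ellipsoid with semiaxes $r_0\sigma_k$. Put $\tau=\sqrt Te^{-\xi/2}$. By the volumetric bound and \eqref{eq:vol}, the number of $k_0$-dimensional balls of radius $r_0\tau$ needed to cover this ellipsoid is at most
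$$C^{k_0}\max_{0\leq k\leq k_0}\frac{\sigma_1\cdots\sigma_k}{\tau^k}\leq\exp(C_B\xi^2N/T).$$
Such a ball, centered at the origin, has $w_p\lesssim r_0\tau\sqrt{\xi p}\lesssim\xi\sqrt{T/s}\,e^{-\xi/2}w_p(U)$. Let $U'$ be its sum with $\Sigma(I-P)OU$.
\end{proof}

\begin{definition}
A set $A$ is a \emph{$(\lambda,t)$-cell} with center $x\neq0$ if $x\in A$ and $w_{N/t}(A-x)\leq\lambda\omega_t|x|$.
\end{definition}

Such a cell satisfies $\rad(A-x)\lesssim\lambda|x|/t$, and its convex hull is again a $(\lambda,t)$-cell.

We will follow a cell through several blocks with the following notation. Let $A$ be convex, $x\in A$ and $U\supset A-x$, and let $0=\ell_0<\ell_1<\cdots<\ell_n$. Write $J^{(i)}(z)$ for the analogue of $J$ formed from the layers $\ell_{i-1}+1,\ldots,\ell_i$ with input $z$. Put $x_i=h_{\ell_i}(x)$, $A_i=h_{\ell_i}(A)$ and $G_{i,j}=J^{(j)}(x_{j-1})\cdots J^{(i+1)}(x_i)$, with $G_{j,j}=I$. Define
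\begin{align*}
U_i&=\{J_{\ell_i}(y)u: y\in A,\ u\in U\},\\
R_i&=\{(J_{\ell_i}(y)-J_{\ell_i}(x))u: y\in A,\ u\in U\},\\
\Delta_i&=\{(J^{(i)}(z)-J^{(i)}(x_{i-1}))v: z\in A_{i-1},\ v\in U_{i-1}\}.
\end{align*}
Telescoping the products and using \eqref{eq:ftc}, we obtain
\begin{equation}\label{eq:duhamel}
R_j\subset\sum_{i=1}^jG_{i,j}\Delta_i,\qquad U_j\subset G_{0,j}U+R_j,\qquad A_j-x_j\subset G_{0,j}(A-x)+\overline{\conv}\,R_j .
\end{equation}
The set $\Delta_i$ depends only on the first $\ell_i$ layers, so Lemma~\ref{lem:single} applies to $G_{i,j}\Delta_i$.

\begin{proposition}\label{prop:linear}
There is an absolute constant $\lambda_0>0$ with the following property. Let $t^{-6/5}\leq\lambda\leq\lambda_0$ and $q=N/t$. Let $A$ be a $(\lambda,t)$-cell with center $x$, and let $U$ be bounded. With probability at least $1-e^{-10q}$,
$$w_q\big(\{(J_t(y)-J_t(x))u: y\in A,\ u\in U\}\big)\leq\lambda^{2/5}w_q(U).$$
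\end{proposition}

\begin{proof}
We may assume that $|x|=1$ and that $A$ is convex. We use induction on $t$. Since $t\geq\lambda_0^{-5/6}$, we can make $t$ as large as needed by decreasing $\lambda_0$.

\emph{Case 1: $\lambda\leq t^{-11/10}$.} Put $m=Nt$, $k=\lceil q\rceil$ and $p=q\sqrt{\log t}$. We write $\Lambda$ for factors of the form $e^{C\sqrt{\log t}}$. Say that $y$ \emph{flips} the neuron $(j,i)$ if $D_j(y)$ and $D_j(x)$ differ in entry $i$. For a set $I$ of neurons, let $J_j^I$ be obtained from $J_j(x)$ by reversing the mask entries in $I$. For two sets $I,I'$, define
$$M^{I,I'}u=\big((W_jJ^{I'}_{j-1}u)_i\big)_{(j,i)\in I}.$$
Let $|I|,|I'|\leq k$ and $|u|=1$. Lemma~\ref{lem:perturb} with $\varepsilon^2=(\log t)/t$ shows that the $L^{2p}$ norm of $|(J^{I'}_j-J_j(x))u|$ is at most $\Lambda t^{-1/2}$, and that the $L^{2p}$ norm of $\max_{j\leq t}|J_j^{I'}u|$ is at most $\Lambda$. The coordinates of $M^{I,I'}u$ are independent standard Gaussian variables multiplied by $\sqrt{2/N}\,|J^{I'}_{j-1}u|$. By the Cauchy--Schwarz inequality, the $L^p$ norm of $|M^{I,I'}u|$ is at most $\Lambda t^{-1/2}$.

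There are at most $e^{Cq\log t}$ pairs $(I,I')$. We apply Lemma~\ref{lem:transfer} with $V=\R x$, exponent $p$ and $a$ a large multiple of $\sqrt{\log t}$. With probability at least $1-e^{-20q}$, all pairs satisfy
\begin{equation}\label{eq:allI}
w_p\big((J_t^I-J_t(x))U\big)\leq\Lambda t^{-1/2}w_q(U),\qquad \rad\big(M^{I,I'}(A-x)\big)\leq\Lambda\lambda t^{-3/2}.
\end{equation}

We now make the comparison from \cite{DS}. The $m$ preactivations of $x$, each divided by $\sqrt{2/N}\,|h_{j-1}(x)|$, are independent standard Gaussian variables. (If the trajectory reaches $0$, continue with fresh variables.) The probability that at least $k/2$ of them have modulus at most $ck/m$ is at most $(2ec)^{k/2}$, which is below $e^{-20q}$ for small $c$. Outside this event, and on the event of Lemma~\ref{lem:single}(ii), every $I$ with $|I|=k$ satisfies
\begin{equation}\label{eq:margin}
\Big|\big((W_jh_{j-1}(x))_i\big)_{(j,i)\in I}\Big|\gtrsim\frac1{\sqrt N}\,\frac{k^{3/2}}{m}\geq t^{-5/2}.
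\end{equation}

Suppose that some point of $A$ flips $k$ neurons. Take the smallest $j^*$ such that some $y\in A$ flips a set $I$ of $k$ neurons in the first $j^*$ layers. Every point between $x$ and $y$ flips fewer than $k$ neurons in the first $j^*-1$ layers. By \eqref{eq:ftc}, the difference of the preactivations of $y$ and $x$ on $I$ is thus a convex combination of vectors $M^{I,I'}(y-x)$ with $|I'|<k$. By \eqref{eq:allI}, its norm is at most $\Lambda t^{-13/5}$. All neurons in $I$ are flipped, so this norm is at least the left side of \eqref{eq:margin}. For large $t$ this is a contradiction.

Hence every $J_t(y)$ with $y\in A$ is one of the matrices $J_t^I$. By \eqref{eq:allI} and \eqref{eq:wq}, the claim holds with the factor $\Lambda t^{-1/2}\leq t^{-12/25}\leq\lambda^{2/5}$.

\emph{Case 2: $\lambda>t^{-11/10}$.} We choose small constants in the order $\beta$, $\alpha$, $\lambda_0$. The constants $C$ do not depend on them. Scale $U$ so that $w_q(U)=\mu:=\lambda\omega_t$, and then enlarge it to $U\cup(A-x)$. Split the $t$ layers into a first block of length $\lceil\beta t\rceil$ and at most $2/\alpha$ blocks with lengths in $[\alpha t/2,\alpha t]$. By Lemma~\ref{lem:single}, outside an event of probability $e^{-19q}$, all $i\leq j$ satisfy
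\begin{equation}\label{eq:good}
w_q(G_{i,j}\Delta_i)\leq Cw_q(\Delta_i),\qquad w_q(G_{0,j}U)\leq C\mu,\qquad |x_j|\geq c,\qquad b_{\ell_j}(x)\leq C.
\end{equation}
We show block by block that $w_q(R_i)\leq\lambda^{2/5}\mu$. Suppose this holds before block $i$. Let $s$ be the length of block $i$ and $p=N/s$. By \eqref{eq:duhamel}, $w_q(U_{i-1})\leq C\mu$ and $\rad(A_{i-1}-x_{i-1})\leq C\lambda/t$.

We claim that $A_{i-1}$ is a union of at most $e^p$ cells with parameters $(\lambda',s)$, where
$$\lambda'=C\beta^{3/2}\lambda\quad\text{if }i=1,\qquad\lambda'=\alpha^5\lambda\quad\text{if }i\geq2.$$
For $i=1$ this is \eqref{eq:sudakov}. For $i\geq2$, apply Lemma~\ref{lem:cover} to $A-x$ with $T=\ell_{i-1}\geq\beta t$ and $\xi=\alpha^{-1/3}$. By \eqref{eq:duhamel}, $A_{i-1}$ is covered by $\exp(C\xi^2q/\beta)\leq e^p$ translates of a set with
$$w_p\leq C\big(\alpha^{-1}e^{-\xi/3}+\alpha^{-1/2}\lambda^{2/5}\big)\mu .$$
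Intersect each translate with $A_{i-1}$, and take any point of the intersection as its center. For small $\alpha$ and $\lambda_0$ this proves the claim.

For large $t$ we have $s^{-6/5}\leq\lambda'\leq\lambda_0$. So the induction hypothesis applies to each cell and to $U_{i-1}$. It remains to compare each center $z$ with $x_{i-1}$. By Lemma~\ref{lem:single} with $s$ in place of $t$, their trajectories make an angle of at most $C\lambda/t$ throughout the block, except with probability $e^{-20p}$. Lemma~\ref{lem:perturb} with $\varepsilon^2=C(\lambda+1/s)$ and Lemma~\ref{lem:transfer} then give
$$w_p\big((J^{(i)}(z)-J^{(i)}(x_{i-1}))U_{i-1}\big)\leq C(\lambda+1/s)^{1/2}w_p(U_{i-1}),$$
except with probability $2e^{-20p}$. Take a union bound over the cells and use \eqref{eq:wq}. Outside an event of probability $e^{-8p}\leq e^{-20q}$,
$$w_q(\Delta_i)\leq w_p(\Delta_i)\leq C\sqrt{t/s}\,\big((\lambda')^{2/5}+\lambda^{1/2}+s^{-1/2}\big)\mu .$$
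In the present case $t^{-1/2}\leq\lambda^{5/11}$. Summing over the blocks by \eqref{eq:duhamel} and \eqref{eq:good}, we find
$$w_q(R_i)\leq\big(C\beta^{1/10}+C\alpha^{1/2}+C\alpha^{-2}\lambda^{3/55}\big)\lambda^{2/5}\mu\leq\lambda^{2/5}\mu .$$
For the last block this is the assertion. The exceptional probabilities sum to less than $e^{-10q}$.
\end{proof}

A smaller cell can be followed for longer, with almost the same probability. It will be essential that the next condition involves $\sqrt K$ rather than $K$.

\begin{corollary}\label{cor:long}
There is an absolute constant $C_1$ with the following property. Let $K\in\mathbb N$, $1/t\leq\lambda\leq e^{-C_1\sqrt K}$ and $q=N/t$. Let $A$ be a $(\lambda,t)$-cell with center $x\in\Sph$. Outside an event of probability $e^{-9q}$, if $|h_j(x)|\geq1/4$ for all $j\leq Kt$, then
$$w_q(h_{it}(A)-h_{it}(x))\leq\sqrt\lambda\,\omega_t\qquad(0\leq i\leq K),$$
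and $h_{Kt}(A)-h_{Kt}(x)\subset J_{Kt}(x)(A-x)+R$ for a set $R$ with $w_q(R)\leq\lambda^{6/5}\omega_t$.
\end{corollary}

\begin{proof}
Use \eqref{eq:duhamel} for $\conv A$, with $U=\conv A-x$ and $\ell_i=it$. Put $\mu=\lambda\omega_t$, and let $\Lambda=e^{C\sqrt K}$ be the factor in Lemma~\ref{lem:single}(i). We may assume that $w_q(G_{i,j}\Delta_i)\leq\Lambda w_q(\Delta_i)$ and $w_q(G_{0,j}U)\leq\Lambda\mu$ for all $i\leq j$.

As long as $w_q(R_{i-1})\leq\mu$, both $U_{i-1}$ and $A_{i-1}-x_{i-1}$ have $w_q\leq2\Lambda\mu$. In particular, $A_{i-1}$ is an $(8\Lambda\lambda,t)$-cell. Proposition~\ref{prop:linear} and induction on $i$ give
$$w_q(R_i)\leq2K\Lambda^2(8\Lambda\lambda)^{2/5}\mu\leq\lambda^{1/5}\mu$$
if $C_1$ is large. Then also $2\Lambda\lambda\leq\sqrt\lambda$. By \eqref{eq:ftc} we can take $R=\overline{\conv}\,R_K$.
\end{proof}

\subsection{The Gaussian width of the range}

To use Proposition~\ref{prop:linear}, we must show that the inputs of the deep layers form a set of subcritical width. For $S\subset\Sph$, let
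$$S_j=\{h_j(x)/|h_j(x)|: x\in S,\ h_j(x)\neq0\},\qquad\rho_j=w(S_j)/\sqrt N .$$
We use the following form of Gordon's min--max theorem \cite{G,TOH}. Let $G$ be a standard Gaussian $N\times N$ matrix, let $g',g''$ be independent standard Gaussian vectors, and let $S\subset\Sph$ and $Z\subset\R^N$ be compact. Then
\begin{equation}\label{eq:gordon}
\Prob(GS\cap Z\neq\emptyset)\leq2\,\Prob\Big(\dist(g',Z)\leq\sup_{x\in S}\langle g'',x\rangle\Big).
\end{equation}
This is the comparison for $\min_{x\in S,z\in Z}\max_{|v|=1}\langle v,Gx-z\rangle$.

\begin{lemma}\label{lem:gordon}
For every $S\subset\Sph$, outside a negligible event,
$$\rho_1^2+c\rho_1^3\leq\rho_0^2+CN^{-1/4}.$$
\end{lemma}

\begin{proof}
We may assume that $S$ is closed and nonempty. Let $g$ be a further standard Gaussian vector. For $a=\tan\varphi>0$, put $g_\varphi=g\sin\varphi+g'\cos\varphi$. Maximizing over $z_i\geq0$ and over $z_i\leq0$ separately shows that every $z\in\R^N$ satisfies
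\begin{equation}\label{eq:pointwise}
2a\langle g,z_+\rangle-a^2|z_+|^2-|z-g'|^2\leq\sum_{i=1}^N\Big(\max\{(g_{\varphi,i})_+^2,(g_i')_-^2\}-(g_i')^2\Big).
\end{equation}
Each summand has mean $-\E\min\{(g_{\varphi,i})_+^2,(g_i')_-^2\}\leq-c\varphi^3$. To see the inequality, note that $\{g_{\varphi,i}>0>g_i'\}$ is a planar sector of angle $\varphi$, and integrate over its middle third. The summands are sub-exponential, and they are Lipschitz in $\varphi$ with constant $C(g_i^2+(g_i')^2)$. We apply Bernstein's inequality on a grid of $N$ angles. Outside a negligible event, the right side of \eqref{eq:pointwise} is at most $-c\varphi^3N+CN^{3/4}$ for all $\varphi\in(0,\pi/2)$. We may also assume that $|g|,|g'|\leq2\sqrt N$ and $\sup_S\langle g'',x\rangle\leq(\rho_0+N^{-1/4})\sqrt N$.

Suppose that $|z-g'|\leq\sup_S\langle g'',x\rangle$ and $s:=\langle g,z_+\rangle/(\sqrt N|z_+|)>0$. Then $s\leq2$ and $|z_+|\leq4\sqrt N$. Choosing $a=s\sqrt N/|z_+|\geq s/4$ in \eqref{eq:pointwise} gives
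$$s^2+cs^3\leq\rho_0^2+CN^{-1/4}.$$
Let $s_0>0$ be the value at which equality holds. Conditionally on $g$, apply \eqref{eq:gordon} to compact sets that exhaust the open cone $\{z:\langle g,z_+\rangle>s_0\sqrt N|z_+|\}$. It follows that the event $\sup_{v\in S_1}\langle g,v\rangle>s_0\sqrt N$ is negligible under the joint law of $W_1$ and $g$. For $W_1$ outside a negligible event, the median of this supremum over $g$ is therefore at most $s_0\sqrt N$. Gaussian concentration gives $w(S_1)\leq s_0\sqrt N+C$.
\end{proof}

Iterating the lemma, we see that outside a negligible event,
\begin{equation}\label{eq:nonexp}
w(S_j)\leq w(S_i)+CN^{2/5}\qquad\text{for all }i\leq j\leq N^{1/20}.
\end{equation}
The error term is small compared with $\omega_t\geq N^{17/40}$.

\begin{lemma}\label{lem:rough}
Let $S=\Sph$ and $\varepsilon>0$. There is $\ell_*=\ell_*(\varepsilon)$ such that for $N$ large in terms of $\varepsilon$, outside a negligible event, $\rho_j\leq\varepsilon$ and $\diam S_j\leq\varepsilon$ whenever $\ell_*\leq j\leq N^{1/20}$.
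\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:gordon} over the layers gives $\sum_j\rho_j^3\leq C$. With \eqref{eq:nonexp} this yields $\rho_j\leq Cj^{-1/3}+CN^{-1/10}$.

Fix a small $\eta>0$. Once $\rho_j\leq c\eta^2$, the set $S_j$ has an $\eta$-net of size $\exp(Cc^2\eta^2N)$. We apply Bernstein's inequality to all pairs in the net, and use \eqref{eq:kernel} and $\|W_{j+1}\|\leq4$. Outside a negligible event, all $x,y\in S_j$ satisfy
$$\big|\langle(W_{j+1}x)_+,(W_{j+1}y)_+\rangle-\psi(\langle x,y\rangle)\big|\leq C\eta,$$
where $\psi(\cos\theta)=\cos\theta+(\sin\theta-\theta\cos\theta)/\pi$. The function $\psi$ is increasing and $1$-Lipschitz, with $\psi(1)=1$ and $\psi(r)>r$ for $r<1$. Hence $r_j=\inf_{x,y\in S_j}\langle x,y\rangle$ satisfies $r_{j+1}\geq\psi(r_j)-C\eta$. If $\eta$ is small in terms of $\varepsilon$, then $r_j$ reaches $1-\varepsilon^2/2$ after a bounded number of layers and never drops below it again.
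\end{proof}

Lemma~\ref{lem:gordon} alone would give $\rho_j\lesssim1/j$ at best, whereas we need the rate $j^{-3/2}$. To obtain it, we refine a covering by cells many times while the total entropy stays of order $N/t$. The cells then become so small that it is enough to follow their centers.

\begin{proposition}\label{prop:decay}
For every sufficiently small $\lambda_1>0$ there are $\varepsilon_0>0$ and $K_*,t_*\in\mathbb N$ with the following property. Let $t\geq t_*$, and let $S\subset\Sph$ satisfy $w(S)\leq\lambda_1\omega_t$. Outside a negligible event, if $\diam S_j\leq\varepsilon_0$ for all $j\leq K_*t$, then
$$w(S_{K_*t})\leq\lambda_1\omega_{2t}.$$
\end{proposition}

\begin{proof}
Let $q=N/t$. By \eqref{eq:sudakov}, $S$ is a union of at most $e^q$ cells with parameters $(e^{-n_0},t)$, where $n_0=\lfloor\log(c/\lambda_1)\rfloor$ is large. Put $K_n=\lfloor(n/C_1)^2\rfloor$. We proceed in rounds $n=n_0,\ldots,n_1$, where round $n$ has $K_nt$ layers. Thus $K_*=\sum_nK_n$. We choose $n_1$ below, then $\varepsilon_0$, and finally $t_*$.

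We maintain the following property. At the start of round $n$, the current set $S_j$ is the set of directions of a union of $(e^{-n},t)$-cells with unit centers, and the number of these cells is at most
\begin{equation}\label{eq:count}
\exp\Big(q+Cq\sum_{n_0\leq i<n}K_i^{-3/4}\Big)\leq e^{2q}.
\end{equation}
The inequality holds for large $n_0$, whatever $n_1$ is, because $\sum_ii^{-3/2}$ converges.

Consider round $n$. Write $K=K_n$ and $\lambda=e^{-n}$, and number the layers from the start of the round. Fix one center $x^*$ as a reference, and apply Lemma~\ref{lem:single}(iii) to it. If $\varepsilon_0$ is small in terms of $n_1$, then Lemma~\ref{lem:single}(i) and a union bound show that every center $x$ satisfies
$$|h_j(x)-h_j(x^*)|\leq e^{C\sqrt K}\varepsilon_0\leq1/(4K)\qquad(j\leq Kt).$$
The hypotheses of Lemma~\ref{lem:dip} and Corollary~\ref{cor:long} therefore hold for every cell. In particular, $b_{Kt}(x)\leq C$ for every center, with an absolute constant $C$.

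Apply Lemma~\ref{lem:cover} to each cell, with $T=Kt$, $s=t$ and $\xi=K^{1/8}$. Together with Corollary~\ref{cor:long}, it covers the image of the cell by $\exp(CK^{-3/4}q)$ translates of a set with
$$w_q\leq\big(C\sqrt Ke^{-\xi/3}+\lambda^{1/5}\big)\lambda\omega_t .$$
All points of the image have norm at least $1/8$. Intersect the image with each translate, choose a center in the intersection, and rescale. For large $n_0$ the resulting sets are $(\lambda/e,t)$-cells. Each estimate used here fails for a given cell with probability at most $e^{-9q}$, so \eqref{eq:count} permits the union bounds. This proves the property for round $n+1$.

In the last round we use the second conclusion of Lemma~\ref{lem:dip}. For every center $x$, there is a first $i\in\{0,\ldots,K\}$ at which the angle between $h_{it}(x)$ and $h_{it}(x^*)$ is at most $C/(t\sqrt K)$. Let $S^{(i)}$ be the set of directions, after $it$ layers, of the cells for which this first index is $i$. This set depends only on the layers up to that time.

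Normalization changes the size of a cell by at most a constant factor. Indeed, if $|z|=1$ and $\rad(A-z)\leq1/2$, then the identity
$$\frac{y}{|y|}-z=\frac{y-z}{|y|}+\Big(\frac1{|y|}-1\Big)z$$
gives $w_q(\{y/|y|-z:y\in A\})\lesssim w_q(A-z)$. By Corollary~\ref{cor:long}, \eqref{eq:wq} and \eqref{eq:count},
$$w(S^{(i)})\leq w_q\Big(S^{(i)}-\frac{h_{it}(x^*)}{|h_{it}(x^*)|}\Big)\lesssim\sqrt\lambda\,\omega_t+\frac{\sqrt q}{t\sqrt K}\lesssim\frac{\omega_t}{\sqrt K}.$$
Now apply \eqref{eq:nonexp} to each $S^{(i)}$ and the remaining layers. By Gaussian concentration, a union of $K+1$ subsets of the sphere has width at most $C\sqrt{\log(K+1)}$ more than the largest of their widths. Therefore
$$w(S_{K_*t})\leq CK_{n_1}^{-1/2}\omega_t+CN^{2/5}.$$
Since $\omega_t=2^{3/2}\omega_{2t}$, this is at most $\lambda_1\omega_{2t}$ if first $n_1$ and then $N$ are large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

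By adjusting the constants we may assume that $N$ is large. Let $d=N$ and $S=\Sph$, and assume that $\|W_j\|\leq4$ for all $j$. This fails only on a negligible event. Fix $\lambda_1\leq c\lambda_0$ in Proposition~\ref{prop:decay}, and take $t_*\geq1/\lambda_0$. Let $\ell_*$ be given by Lemma~\ref{lem:rough} for $\varepsilon=\min\{\varepsilon_0,\lambda_1t_*^{-3/2}\}$. All of these are absolute constants.

Divide the layers after the first $\ell_*$ into stages of lengths $K_*t$, with $t=t_*,2t_*,4t_*,\ldots$. The final stage may be incomplete. By Lemma~\ref{lem:rough} and Proposition~\ref{prop:decay}, $w(S_j)\leq\lambda_1\omega_t$ at the start of the stage with parameter $t$. By \eqref{eq:nonexp}, $w(S_j)\leq2\lambda_1\omega_t$ throughout that stage. Cut each stage into blocks of $t$ layers. There are $O(\log(2L))$ blocks in total, and only the last one can be incomplete.

Let
$$\mathcal U_j=\{J_j(x)u: x\in\R^N,\ |u|\leq1\}.$$
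Consider a block of length $s\in[t_*,t]$ that follows layer $j$, and put $p=N/s$. By \eqref{eq:sudakov}, $S_j$ is a union of at most $e^p$ cells with parameters $(\lambda_0,s)$. Apply Lemma~\ref{lem:single}(i) to each center and Proposition~\ref{prop:linear} to each cell, in both cases with $U=\mathcal U_j$. Inputs with $h_j(x)=0$ contribute only the zero vector. By \eqref{eq:wq}, outside a negligible event,
$$w_p(\mathcal U_{j+s})\leq Cw_p(\mathcal U_j).$$

Initially $w_p(\mathcal U_{\ell_*})\leq C4^{\ell_*}\sqrt N$. From one block to the next, $p$ does not increase, except possibly at the last block. There the change of exponent costs at most a factor $C\sqrt L$. If the last block is shorter than $t_*$, or if $L\leq\ell_*$, we use $\|W_j\|\leq4$ for the layers in question. Since $\rad\lesssim w_p/\sqrt p$ and $p\geq N/L$, we conclude from \eqref{eq:ftc} that
$$\Lip(h_L)\leq\rad(\mathcal U_L)\leq CL^C.$$

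For general $d$, apply this bound to the layers $2,\ldots,L$. Outside a negligible event, $\|W_1\|\leq C(1+\sqrt{d/N})$ and $|g|\leq2\sqrt N$. This proves both upper bounds.

For the lower bound, let $d=N$ and fix $x\in\Sph$. Apply Lemma~\ref{lem:single}(iii) with $u$ running through the coordinate vectors. Outside a negligible event, all preactivations of $x$ are nonzero, $b_L(x)\leq1$ and $\|J_L(x)\|_F^2\geq N/4$. In particular, $h_L$ has derivative $J_L(x)$ at $x$, and $\Lip(h_L)\geq1/2$. This suffices for bounded $L$. For large $L$, use \eqref{eq:tail} with $s=T=L$ and a large constant $\xi$. The largest $k_0\lesssim N/L$ squared singular values of $J_L(x)$ then sum to at least $N/8$, so $\Lip(h_L)^2\geq\sigma_1^2\gtrsim L$. \qed

\appendix

\section{Two estimates for nearby trajectories}\label{app}

Write $\E_{j-1}$ for the expectation given the first $j-1$ layers. We call $X_j$ an \emph{average} if it depends on the first $j$ layers and is conditionally of the form $N^{-1}\sum_{i\leq N}X_{j,i}$, where the $X_{j,i}$ are independent and nonnegative, with sub-exponential norms bounded by an absolute constant. For such a variable, $\E_{j-1}\exp(r(X_j-\E_{j-1}X_j))\leq\exp(Cr^2/N)$ whenever $|r|\leq cN$; see \cite{V}. Hence
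\begin{equation}\label{eq:mom}
\E_{j-1}X_j^r\leq\E_{j-1}e^{r(X_j-1)}\leq\exp\big(r(\E_{j-1}X_j-1)+Cr^2/N\big)\qquad(0\leq r\leq cN).
\end{equation}
The maximal inequality for the corresponding exponential supermartingales, with $r=\pm cN/\sqrt{tT}$, gives for all $t,T\geq1$
\begin{equation}\label{eq:max}
\Prob\Big(\max_{j\leq T}\Big|\sum_{l\leq j}(X_l-\E_{l-1}X_l)\Big|>C\sqrt{T/t}\Big)\leq2e^{-30N/t}.
\end{equation}
We also recall the arc-cosine formula \cite{CS}. If $x$ and $y$ make an angle $\theta$, then
\begin{equation}\label{eq:kernel}
\E\langle(W_1x)_+,(W_1y)_+\rangle=\langle x,y\rangle+|x||y|\,\frac{\sin\theta-\theta\cos\theta}{\pi}.
\end{equation}

The first estimate says that the effects of flipped neurons add up in squares.

\begin{lemma}\label{lem:perturb}
Fix $x,y\neq0$ and a unit vector $u$. Let $0<\varepsilon\leq1$ and $1\leq p\leq c\varepsilon^2N$. Let $M$ be one of the following matrices:
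\begin{enumerate}
\item[(a)] $J^I_t-J_t(x)$, where $J_t^I$ arises from $J_t(x)$ by reversing a fixed set $I$ of at most $\varepsilon^2N$ mask entries;
\item[(b)] $(J_t(y)-J_t(x))1_{\mathcal E}$, where $\mathcal E$ is the event that for all $j<t$ the vectors $h_j(x)$ and $h_j(y)$ are nonzero and make an angle of at most $\varepsilon^2/t$.
\end{enumerate}
Then $(\E|Mu|^{2p})^{1/(2p)}\leq C\varepsilon e^{Cpt/N}$.
\end{lemma}

\begin{proof}
Let $u_j=J_j(x)u$, and let $v_j$ be $J^I_ju$ in case (a) and $J_j(y)u$ in case (b). Let $P_j$ project onto the set $I_j$ of coordinates at which the two masks of layer $j$ differ. Comparing coordinates gives
$$|v_j-u_j|^2\leq|D_j(x)W_j(v_{j-1}-u_{j-1})|^2+|P_jW_ju_{j-1}|^2+|P_jW_jv_{j-1}|^2 .$$
Put $Z_j=|u_j|^2+\varepsilon^{-2}|v_j-u_j|^2$, so that $|v_j|^2\leq2Z_j$. Then $Z_j\leq Z_{j-1}(X_j+Y_j)$, where $X_j$ is an average with conditional mean at most $1$ and
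$$Y_j=\frac{6}{\varepsilon^2N}\sum_{i\in I_j}|g_i|^2 .$$
Here $g_i$ is the projection of the $i$-th row of $\sqrt{N/2}\,W_j$ onto the span of $u_{j-1}$, $v_{j-1}$, $h_{j-1}(x)$ and $h_{j-1}(y)$. The event $i\in I_j$ depends only on the direction of $g_i$, so it is independent of $|g_i|$. As $p\leq c\varepsilon^2N$, it follows that
$$\E_{j-1}e^{2pY_j}\leq\exp\Big(\frac{Cp}{\varepsilon^2N}\E_{j-1}|I_j|\Big).$$
The Cauchy--Schwarz inequality and \eqref{eq:mom} now give
$$\E_{j-1}Z_j^p\leq Z_{j-1}^p\exp\Big(\frac{Cp^2}{N}+\frac{Cp}{\varepsilon^2N}\E_{j-1}|I_j|\Big).$$
In case (a), the numbers $|I_j|$ are deterministic and sum to at most $\varepsilon^2N$. In case (b), $\E_{j-1}|I_j|\leq\varepsilon^2N/t$ as long as the conditions defining $\mathcal E$ hold up to time $j-1$, and we set $Z_j=0$ once they have failed. In both cases $\E Z_t^p\leq\exp(Cp^2t/N+Cp)$, which proves the lemma.
\end{proof}

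The second estimate compares the mask sizes of two trajectories. It also shows that they come close together at some time. They need not remain close, which is why \eqref{eq:nonexp} is used in the proof of Proposition~\ref{prop:decay}.

\begin{lemma}\label{lem:dip}
Fix $x,x^*\in\Sph$, $K\in\mathbb N$ and $t\geq C$, and put $q=N/t$. Let $\theta_j$ be the angle between $h_j(x)$ and $h_j(x^*)$. Outside an event of probability $e^{-15q}$, if both vectors have norms in $[1/4,4]$ and $\theta_j\leq1/K$ for all $j\leq Kt$, then
$$b_{Kt}(x)\leq b_{Kt}(x^*)+C\qquad\text{and}\qquad\min_{i\in\{0,\ldots,K\}}\theta_{it}\leq\frac{C}{t\sqrt K}.$$
\end{lemma}

\begin{proof}
We stop all martingales when the hypothesis first fails. The quantity $\frac N2(b_{Kt}(x)-b_{Kt}(x^*))$ is a sum of $NKt$ conditionally symmetric variables with values in $\{-1,0,1\}$. Each is nonzero with conditional probability at most $1/K$. By Bernstein's inequality for martingales, the sum is at most $C(\sqrt{qNt}+q)\leq2CN$, except with probability $e^{-20q}$. This is the first claim.

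Let $\Gamma_j=|h_j(x)|^2\sin^2\theta_j\sim\theta_j^2$ be the squared distance from $h_j(x)$ to the line through $h_j(x^*)$. Let $z$ be the projection of $h_{j-1}(x)$ onto the line through $h_{j-1}(x^*)$. It is a positive multiple of $h_{j-1}(x^*)$, so
$$\Gamma_j\leq|h_j(x)-(W_jz)_+|^2=\Gamma_{j-1}X_j,$$
where $X_j$ is an average. By \eqref{eq:kernel}, $\E_{j-1}X_j\leq1-c\theta_{j-1}$. Apply \eqref{eq:max} with $T=Kt$, and also with $T=t$ from every starting layer. Outside an event of probability $e^{-20q}$, all $i\leq j\leq Kt$ satisfy
$$\theta_j\leq\theta_i\exp\Big(C\sqrt K-c\sum_{i\leq l<j}\theta_l\Big),\qquad\text{and}\qquad\theta_j\leq C\theta_i\quad\text{if }j-i\leq t.$$
By the first inequality, an angle of at most $2\tau$ drops to at most $\tau$ within $C\sqrt K/\tau$ layers, for any $\tau\leq1$. Summing over dyadic values of $\tau$ shows that $\theta_j\leq C/(t\sqrt K)$ for some $j\leq Kt$. The second inequality carries this bound to the next multiple of $t$.
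\end{proof}

\end{document}
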